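# Theta-products via lowering operators

Claude

*Autonomous unpublished manuscript*

*Key words: Rogers–Ramanujan sums; $q$-Hermite polynomials; theta functions; Demazure operators; lowering operators; alcoves.*

**Contents**

0. Introduction
1. Lowering operators
2. Expanding theta-products
3. Small ranks, intertwiners

## 0. Introduction

Cherednik and Feigin [CF, Theorem 1.2] expanded an arbitrary product of level-one theta functions in $q$-Hermite polynomials. Their Rogers–Ramanujan type sums are the coefficients of this expansion. We give a direct proof of their theorem for all reduced irreducible root systems, in their twisted setting. The number of factors is arbitrary, and so are the classes modulo the root lattice allowed in each factor.

The proof needs only Weyl's character formula, the orthogonality of Weyl characters, and basic facts about weights and alcoves [Bo]. It does not use Hecke algebras, nonsymmetric Macdonald polynomials or the parameter $t$, and it treats all types together.

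### 0.1. Locating the difficulty

The expansion is a formal consequence of two identities for the constant term $\langle\,\cdot\,\rangle$. In the notation fixed below, they read

$$\langle P_b\overline{P_c}\,\mu\rangle=\delta_{bc}\,\langle\mu\rangle\,(q)_b,\qquad \langle \theta P_b\overline{P_c}\,\mu\rangle=q^{(b-c)^2/2}.\tag{0.1}$$

Both are quoted in [CF]. They are the limits as $t\to0$, worked out in [C3], of Macdonald's norm formula [C1] and the difference Macdonald–Mehta formula [C2]. Those results come from double affine Hecke algebras (DAHA), along with the duality and evaluation theorems.

Chalykh and Etingof [CE] proved the $q,t$-identities without DAHA. Their proof rests on the theory of multivariable Baker–Akhiezer functions for $t\in q^{\mathbb Z}$ and on a generalized Weyl formula. In type $A$ there is a proof by quantum groups [EK]. For the classical types, the action of the Gaussian in the Whittaker limit is derived in [DK] from Macdonald–Koornwinder duality. The papers [KL, CK] interpret the expansion through Weyl modules and Demazure slices, drawing on the DAHA formulas.

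We prove both identities (0.1) from the definitions, working at $t=0$ throughout.

### 0.2. Using lowering operators

For each fundamental weight $\omega_i$ we write down one operator $L_i$ on $W$-invariant functions. It has three triangularity properties, each with an explicit leading coefficient:

- $L_i$ lowers highest weights by $\omega_i$;
- its adjoint $L_i^*$ raises them by $\omega_i$;
- $\theta^{-1}L_i\theta$ preserves them.

The first two give orthogonality and the norms. The third shows that $\langle\theta P_b\overline{P_c}\mu\rangle$, as a function of $c$, is a combination of the Gaussians $q^{(a-c)^2/2}$ with $a\le b$. Sending $c$ to infinity gives the top coefficient, and the symmetry between $b$ and $c$ removes the others.

### 0.3. Tracing the ingredients

Computing norms with adjoint shift operators is the method of [Op, C1]. In rank one, $L_i$ is the Askey–Wilson divided difference [AW] up to a scalar. Raising and lowering operators are known in type $A$ [KN] and, in the Whittaker limit, in the classical types [DK]. The role of the Demazure operators [De] at $t=0$ was found by Sanderson and Ion [San, Ion].

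We order the walls along a segment as in [LP]. The factor $X_{-\omega_i}$ in $L_i$ was suggested by the Chevalley formula for semi-infinite flag manifolds [NOS]. Lemma 2.2 is a formal version of the asymptotic argument of Ruijsenaars and van Diejen [Ru, Di]. The use of symmetry inside an induction is in the spirit of Koornwinder's proof of duality [M2, VI.6].

What is added here is the uniform construction of $L_i$, the convexity proof of its three properties, and the deduction of (0.1) from them.

## 1. Lowering operators

Let $R\subset\mathbb R^n$ be a reduced irreducible root system, normalized so that $(\alpha,\alpha)=2$ for short roots. The symbols $R_+$, $\alpha_i$, $\omega_i$, $\rho$, $W$, $s_i$, $w_0$, $Q\supset Q_+$ and $P\supset P_+$ have their usual meaning. Put

$$a^2=(a,a),\quad \nu_\alpha=\alpha^2/2,\quad \alpha^\vee=\alpha/\nu_\alpha,\quad q_\alpha=q^{\nu_\alpha},\quad q_i=q_{\alpha_i}.$$

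We write $a\le b$ if $b-a\in Q_+$.

Choose an integer $m\ge1$ with $m(P,P)\subset\mathbb Z$. Let $\mathcal V$ be the group algebra of $P$ over $\mathbb K=\mathbb Q((q^{1/2m}))$, with basis $X_a$. The coefficient of $X_a$ in $f$ is denoted by $f[a]$, and $\langle f\rangle=f[0]$. The bar is the $\mathbb K$-linear map $X_a\mapsto X_{-a}$. Set

$$\mu=\prod_{\alpha\in R_+}\prod_{j\ge0}(1-q_\alpha^jX_\alpha)(1-q_\alpha^{j+1}X_{-\alpha}),\qquad \theta=\sum_{a\in P}q^{a^2/2}X_a .$$

All limits are $q$-adic. The series $\mu$ and $\theta$ lie in the ring of those $f$ for which $\operatorname{ord}_q f[a]/|a|\to\infty$ as $|a|\to\infty$. The group $W$ and the shifts

$$t_b(X_a)=q^{-(a,b)}X_a\qquad(b\in P)$$

act on this ring by automorphisms that preserve the constant term.

### 1.1. Weyl's symmetrizer

Let

$$J(f)=\sum_{w\in W}w\Bigl(\frac{f}{\prod_{\alpha\in R_+}(1-X_{-\alpha})}\Bigr).$$

This is a projection onto the $W$-invariants, and it commutes with multiplication by invariants. The Weyl characters $\chi_b=J(X_b)$, $b\in P_+$, form a basis of $\mathcal V^W$. If $w(a+\rho)$ is strictly dominant for some $w$, then $J(X_a)=\operatorname{sgn}(w)\chi_{w(a+\rho)-\rho}$. Otherwise $J(X_a)=0$.

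In an expression $r\chi_a+\dots$, the dots always stand for a $\mathbb K$-linear combination of the $\chi_c$ with $c\in P_+$ and $c<a$.

For a dominant $x\in\mathbb R^n$, let $C_x$ be the convex hull of $Wx$. Its vertices are the points of $Wx$, and $C_x+C_y\subset C_{x+y}$. For $b\in P_+$, let $\mathcal V_b$ be the span of the $X_a$ with $a\in C_b\cap(b+Q)$. This condition on $a$ is equivalent to $wa\le b$ for all $w\in W$.

**Lemma 1.1.** *For $h\in\mathcal V_b$,*

$$J(h)=h[b]\,\chi_b+\dots,\qquad J(X_{-\omega_i}h)=\bigl(h[b]-h[s_ib]\bigr)\chi_{b-\omega_i}+\dots$$

*If $b-\omega_i\notin P_+$, then $s_ib=b$ and the leading term of the second formula is absent.*

*Proof.* Let $\eta$ be $\rho$ or $\rho-\omega_i$. Both are dominant. So for each exponent $a$ of $h$ we have $w(a+\eta)\le b+\eta$, with equality exactly when $wa=b$ and $w\eta=\eta$. The stabilizer of $\rho$ is trivial, and that of $\rho-\omega_i$ is $\{1,s_i\}$. ∎

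**The pairing.** The series $\Delta=\mu\prod_{\alpha\in R_+}(1-X_{-\alpha})$ is fixed by $W$ and by the bar. For $W$-invariant $g$, averaging over $W$ gives

$$\langle fg\mu\rangle=\frac1{|W|}\langle J(f)\,g\,\Delta\rangle=\langle J(f)\,g\,\mu\rangle.\tag{1.1}$$

Therefore

$$\langle f,g\rangle\overset{\rm def}=\langle f\,\overline g\,\mu\rangle$$

is a symmetric bilinear form on invariants. Multiplication by $\theta=\overline\theta$ is self-adjoint for it. By the orthogonality of Weyl characters,

$$\langle\chi_b,\chi_c\rangle\in\delta_{bc}+q\,\mathbb Z[[q]].\tag{1.2}$$

### 1.2. Crossing one wall

An affine root is a pair $\beta=[\alpha,\nu_\alpha j]$ with $\alpha\in R$ and $j\in\mathbb Z$. We attach to it the monomial $X_\beta=q_\alpha^jX_\alpha$ and the affine function $\beta(x)=(\alpha^\vee,x)+j$. The walls $\beta(x)=0$ cut $\mathbb R^n$ into alcoves. For an alcove $A$, put

$$\mu_A=\prod_{\beta(A)>0}(1-X_\beta).$$

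Then $\mu=\mu_{A_0}$ for the fundamental alcove $A_0$, and $t_bw(\mu_A)=\mu_{b+wA}$.

The reflection $s_\beta=t_{-j\alpha}s_\alpha$ sends $X_a$ to $X_aX_\beta^{-(\alpha^\vee,a)}$. Completing the square gives

$$t_b(\theta)=q^{-b^2/2}X_b\,\theta,\qquad\text{hence}\qquad s_\beta(\theta)=X_\beta^{-j}\,\theta .\tag{1.3}$$

The Demazure operator of $\beta$ is

$$D_\beta f=\frac{f-X_\beta^{-1}s_\beta(f)}{1-X_\beta^{-1}}.$$

**Lemma 1.2.** *Let $\beta=[\alpha,\nu_\alpha j]$ and $k\in\{0,1\}$.*

*(i) Let $f\in\mathcal V$ be supported in a convex polytope $K$ that is symmetric in the hyperplane $(\alpha^\vee,x)+kj=0$. Then $D_\beta(\theta^kf)=\theta^kf'$, where $f'\in\mathcal V$ is supported in $K$. Moreover, $f'[a]=f[a]$ at every vertex $a\in P$ of $K$ with $(\alpha^\vee,a)+kj\ge0$.*

*(ii) Let $A,A'$ be adjacent alcoves with $\beta(A)<0<\beta(A')$. For $f\in\theta^k\mathcal V$ and $g\in\mathcal V$,*

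$$\langle (D_\beta f)\,g\,\mu_A\rangle=\langle f\,(D_{-\beta}\,g)\,\mu_{A'}\rangle .$$

*Proof.* (i) Let $d\in K\cap P$ and $e=(\alpha^\vee,d)+kj$. By (1.3),

$$D_\beta(\theta^kX_d)=\theta^kX_d\cdot\begin{cases}1+X_\beta^{-1}+\dots+X_\beta^{-e},&e\ge0,\\ 0,&e=-1,\\ -(X_\beta+\dots+X_\beta^{-e-1}),&e\le-2.\end{cases}$$

The exponents lie on the segment from $d$ to its mirror image $d-e\alpha$, and this segment lies in $K$. A vertex of $K$ cannot be interior to the segment. The endpoints occur only when $e\ge0$. In that case the only endpoint on the nonnegative side of the hyperplane is $d$, and it has coefficient $1$.

(ii) Write $\mu_A=(1-X_\beta^{-1})\mu'$ and $\mu_{A'}=(1-X_\beta)\mu'$. Since $s_\beta$ exchanges $A$ and $A'$, it fixes $\mu'$. Hence

$$\langle(f-X_\beta^{-1}s_\beta f)\,g\,\mu'\rangle=\langle f\,(g-X_\beta s_\beta g)\,\mu'\rangle,$$

which is the claim. ∎

### 1.3. Walking to a fundamental weight

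Fix $i$ and write $\omega=\omega_i$. The walls that cut the open segment $(0,\omega)$ transversally are those of the roots

$$[\alpha,-\nu_\alpha j],\qquad \alpha\in R_+,\quad 0<j<(\alpha^\vee,\omega).\tag{1.4}$$

Such a wall meets the segment at $\tau\omega$, where $\tau=j/(\alpha^\vee,\omega)$. Note that $\alpha\ne\alpha_i$ in (1.4), because $(\alpha_i^\vee,\omega)=1$.

Take a small $\delta>0$, and translate the segment $[0,(1-\delta)\omega]$ by a much smaller generic vector from $A_0$. The new segment runs through a chain of adjacent alcoves $A_0,A_1,\dots,A_l$. This lists the roots (1.4) as $\beta_1,\dots,\beta_l$, so that

$$\beta_r(A_{r-1})<0<\beta_r(A_r),\qquad 0<\tau_1\le\dots\le\tau_l<1.$$

The closure of $A_l$ contains $\omega\in P$, so $A_l=\omega+vA_0$ for some $v\in W$. It also contains $(1-\delta)\omega$, so $v^{-1}\omega$ is antidominant. In other words, $vw_0$ fixes $\omega$.

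For $f\in\theta^k\mathcal V^W$ with $k\in\{0,1\}$, and for $g\in\mathcal V^W$, define

$$L_if=J\bigl(X_{-\omega}\,D_{\beta_1}\cdots D_{\beta_l}\,t_\omega f\bigr),$$

$$L_i^*g=\overline{J\bigl(v^{-1}t_\omega^{-1}D_{-\beta_l}\cdots D_{-\beta_1}(X_{-\omega}\,\overline g)\bigr)}.$$

These operators are adjoint:

$$\langle L_if,g\rangle=\bigl\langle (t_\omega f)\cdot D_{-\beta_l}\cdots D_{-\beta_1}(X_{-\omega}\,\overline g)\cdot\mu_{A_l}\bigr\rangle=\langle f,L_i^*g\rangle.\tag{1.5}$$

For the first equality, drop $J$ by (1.1) and use Lemma 1.2(ii) $l$ times. For the second, apply $v^{-1}t_\omega^{-1}$ inside the constant term and insert $J$ by (1.1).

**Proposition 1.3.** *For $b\in P_+$ and $\omega=\omega_i$,*

$$L_i\chi_b=q^{-(\omega,b)}\bigl(1-q_i^{(\alpha_i^\vee,b)}\bigr)\chi_{b-\omega}+\dots,\tag{1.6}$$

$$\theta^{-1}L_i(\theta\chi_b)=q^{-(\omega,b)-\omega^2/2}\,\chi_b+\dots,\tag{1.7}$$

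$$L_i^*\chi_b=q^{-(\omega,b+\omega)}\,\chi_{b+\omega}+\dots\tag{1.8}$$

*Proof.* We treat (1.6) and (1.7) together, as the cases $k=0$ and $k=1$. Consider the polytopes

$$K_\tau=k\tau\omega+C_{b+k(1-\tau)\omega},\qquad 0\le\tau\le1 .$$

They satisfy $K_\tau\subset K_{\tau'}$ for $\tau'\le\tau$, and all of them have $b+k\omega$ as a vertex. By (1.3), the polynomial

$$\theta^{-k}t_\omega(\theta^k\chi_b)=q^{-k\omega^2/2}X_{k\omega}\,t_\omega(\chi_b)$$

is supported in $K_1$.

For $\beta_r=[\alpha,-\nu_\alpha j]$, the hyperplane $(\alpha^\vee,x)=kj$ passes through the center $k\tau_r\omega$ of $K_{\tau_r}$. So $K_{\tau_r}$ is symmetric in it. Also $(\alpha^\vee,b+k\omega)\ge kj$. Apply Lemma 1.2(i) with $K=K_{\tau_r}$ for $r=l,\dots,1$ in turn. The Demazure operators do not change classes modulo $Q$, so we obtain

$$D_{\beta_1}\cdots D_{\beta_l}t_\omega(\theta^k\chi_b)=\theta^kh,\qquad h\in\mathcal V_{b+k\omega},\qquad h[b+k\omega]=q^{-(\omega,b)-k\omega^2/2}.$$

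By Lemma 1.1, it remains to find $h[s_i(b+k\omega)]$.

Let $k=0$. Then every $K_\tau$ equals $C_b$. Its vertex $s_ib$ satisfies $(\alpha^\vee,s_ib)\ge0$ for all $\alpha$ in (1.4), because $\alpha\neq\alpha_i$. So the coefficient at this vertex is unchanged as well:

$$h[s_ib]=q^{-(\omega,s_ib)}=q^{-(\omega,b)}q_i^{(\alpha_i^\vee,b)}.$$

This gives (1.6).

Let $k=1$. Then $h$ is supported in $K_\tau$ for some $\tau>0$, namely $\tau=\tau_1$, or $\tau=1$ if $l=0$. But

$$s_i(b+\omega)-\tau\omega=s_i\bigl(b+(1-\tau)\omega+\tau\alpha_i\bigr)\notin C_{b+(1-\tau)\omega}.$$

Hence $h[s_i(b+\omega)]=0$, which gives (1.7).

For (1.8), put $c=b+\omega$ and $w=vw_0$, so that $w\omega=\omega$. The polynomial $X_{-\omega}\overline{\chi_b}$ lies in $\mathcal V_{-w_0c}$, and its coefficient at the vertex $-wc=-wb-\omega$ is $1$. For $\alpha$ in (1.4) we have $(w^{-1}\alpha,\omega)=(\alpha,\omega)>0$. So $w^{-1}\alpha\in R_+$, and $(-\alpha^\vee,-wc)\ge0$. By Lemma 1.2(i), each $D_{-\beta_r}$ preserves both $\mathcal V_{-w_0c}$ and the coefficient at $-wc$. Finally, $v^{-1}t_\omega^{-1}$ preserves $\mathcal V_{-w_0c}$ and sends $X_{-wc}$ to $q^{-(\omega,c)}X_{-w_0c}$. Now use Lemma 1.1 and $\overline{\chi_{-w_0a}}=\chi_a$. ∎

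## 2. Expanding theta-products

For $b\in P_+$, the *$q$-Hermite polynomial* $P_b$, that is, the Macdonald polynomial at $t=0$, is defined by

$$P_b=\chi_b+\dots,\qquad \langle\chi_c,P_b\rangle=0\quad\text{for }c<b.\tag{2.1}$$

By (1.2), it exists, is unique, and has coefficients in $\mathbb Z[[q]]$. Section 3.2 checks that it agrees with the construction by intertwiners in [CF]. We set

$$(q)_b=\prod_{i=1}^n\prod_{j=1}^{(\alpha_i^\vee,b)}(1-q_i^j).$$

### 2.1. Norms

**Proposition 2.1.** *For $b,c\in P_+$,*

$$\langle\chi_c,P_b\rangle=0\quad\text{unless } c\ge b,\tag{2.2}$$

$$P_{b+\omega_i}=q^{(\omega_i,b+\omega_i)}L_i^*P_b,\tag{2.3}$$

$$\langle P_b,P_c\rangle=\delta_{bc}\,\langle\mu\rangle\,(q)_b.\tag{2.4}$$

*Proof.* For $b=0$, (2.2) holds because $\mu$ is supported in $Q$ and $P_+\cap Q\subset Q_+$.

Assume (2.2) for $b$, and let $\omega=\omega_i$. By (1.5) and (1.6), the pairing $\langle\chi_c,L_i^*P_b\rangle=\langle L_i\chi_c,P_b\rangle$ vanishes unless $c-\omega\ge b$. In view of (1.8) and (2.1), this proves (2.3) for $b$ and (2.2) for $b+\omega$. So both hold for all $b$.

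By (2.2) and symmetry, $\langle P_b,P_c\rangle\ne0$ forces both $b\ge c$ and $c\ge b$. Finally,

$$\langle P_{b+\omega},P_{b+\omega}\rangle=\langle\chi_{b+\omega},P_{b+\omega}\rangle=q^{(\omega,b+\omega)}\langle L_i\chi_{b+\omega},P_b\rangle=\bigl(1-q_i^{(\alpha_i^\vee,b)+1}\bigr)\langle P_b,P_b\rangle,$$

and $\langle P_0,P_0\rangle=\langle\mu\rangle$. ∎

**Lemma 2.2.** *Fix $b\in P_+$ and let $c=b+N\rho$. Then $\langle P_c,P_c\rangle\to1$ as $N\to\infty$.*

*Proof.* Fix $r\ge1$. Let $F$ be the truncation modulo $q^r$ of

$$\prod_{\alpha\in R_+}\prod_{j\ge1}(1-q_\alpha^jX_{-\alpha})^{-1}.$$

It equals $1$ plus a finite combination of the $X_a$ with $a<0$. For large $N$, all exponents of $X_cF$ are dominant, so $J(X_cF)=\chi_c+\dots$. By (2.1) and (1.1),

$$\langle P_c,P_c\rangle=\langle X_cF\,\overline{P_c}\,\mu\rangle\equiv\Bigl\langle X_c\overline{P_c}\prod_{\alpha\in R_+}\prod_{j\ge0}(1-q_\alpha^jX_\alpha)\Bigr\rangle\pmod{q^r}.$$

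Both $X_c\overline{P_c}$ and the product are supported in $Q_+$ and have constant term $1$. So the right-hand side is $1$. ∎

Together with (2.4), this recovers Macdonald's formula $\langle\mu\rangle=\prod_{i=1}^n\prod_{j\ge1}(1-q_i^j)^{-1}$ from [M1].

### 2.2. The Gaussian pairing

**Proposition 2.3.** *For all $b,c\in P_+$, one has $\langle\theta P_b,P_c\rangle=q^{(b-c)^2/2}$.*

*Proof.* Denote the left-hand side by $G(b,c)$. It is symmetric in $b$ and $c$. We use induction on $b$, assuming that $G(a,c)=q^{(a-c)^2/2}$ for all $c\in P_+$ and for the finitely many dominant $a<b$. Throughout the proof, $a$ is dominant.

*Step 1: a recurrence in $c$.* Put $g_b(c)=q^{-c^2/2}G(b,c)$. By (2.3) and (1.5),

$$g_b(c+\omega_i)=q^{\omega_i^2/2-c^2/2}\,\langle L_i(\theta P_b),P_c\rangle .$$

Let $\sigma_i$ be the shift $c\mapsto c+\omega_i$, acting on functions $P_+\to\mathbb K$. Let $E$ be the span of the functions $e_a(c)=q^{-(a,c)}$ with $a<b$. By the induction hypothesis, $g_a=q^{a^2/2}e_a$ for $a<b$. So (1.7) gives

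$$\sigma_ig_b-q^{-(\omega_i,b)}g_b\in E\qquad(1\le i\le n).$$

Thus the commuting operators $\sigma_i$ preserve the finite-dimensional space $E+\mathbb Kg_b$. The joint eigenvalue $(q^{-(\omega_i,b)})_i$ does not occur in $E$. Decomposing into joint generalized eigenspaces, we can therefore subtract from $g_b$ an element of $E$ to get a function $g$ with $\sigma_ig=q^{-(\omega_i,b)}g$ for all $i$. Such a function equals $g(0)e_b$. Hence

$$G(b,c)=\sum_{a\le b}u_a\,q^{(a-c)^2/2}\qquad\text{for all }c\in P_+,\tag{2.5}$$

with $u_a\in\mathbb K$ independent of $c$.

*Step 2: $u_b=1$.* Take $c=b+N\rho$. Since $(\rho,\alpha_i)\ge1$,

$$(N\rho+\gamma)^2/2\ \ge\ (N\rho)^2/2+N\qquad\text{for }0\ne\gamma\in Q_+ .\tag{2.6}$$

So (2.5) shows that $q^{-(N\rho)^2/2}G(b,c)\to u_b$ as $N\to\infty$.

On the other hand, expand $\theta P_b$ in the orbit sums $M_a=\sum_{a'\in Wa}X_{a'}=\chi_a+\dots$. By (2.2),

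$$G(b,c)=\sum_{a\ge c}\ \sum_{d\in P,\ d\le b}q^{(a-d)^2/2}\,P_b[d]\,\langle M_a,P_c\rangle .$$

The last two factors lie in $\mathbb Z[[q]]$. We have $a-d=N\rho+\gamma$ with $\gamma\in Q_+$, and $\gamma=0$ only when $a=c$ and $d=b$. By (2.6),

$$q^{-(N\rho)^2/2}G(b,c)\equiv\langle P_c,P_c\rangle\pmod{q^N}.$$

Lemma 2.2 now gives $u_b=1$.

*Step 3: the other $u_a$ vanish.* For dominant $c<b$, symmetry and the induction hypothesis give $G(b,c)=G(c,b)=q^{(b-c)^2/2}$. Then (2.5) becomes

$$\sum_{a<b}u_a\,q^{(a-c)^2/2}=0\qquad\text{for all dominant }c<b .$$

The matrix of this square system is the identity at $q=0$, so it is invertible. Hence $u_a=0$ for $a<b$. ∎

### 2.3. Main result

Let $\xi:P\to P/Q$ be the projection. For a nonempty subset $\varpi\subset P/Q$, put $\theta_\varpi=\sum_{\xi(a)\in\varpi}q^{a^2/2}X_a$.

**Theorem 2.4** (Cherednik–Feigin). *For any $p\ge1$ and any nonempty subsets $\varpi_1,\dots,\varpi_p\subset P/Q$,*

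$$\langle\mu\rangle^p\prod_{r=1}^p\theta_{\varpi_r}=\sum_{b_1,\dots,b_p}\frac{q^{\left(b_1^2+(b_1-b_2)^2+\dots+(b_{p-1}-b_p)^2\right)/2}}{(q)_{b_1}\cdots(q)_{b_p}}\;P_{b_p}.\tag{2.7}$$

*The sum is over $b_r\in P_+$ with $\xi(b_r-b_{r-1})\in\varpi_r$ for $1\le r\le p$, where $b_0=0$. The part of the sum with a given $b_p$ does not change when the $\varpi_r$ are permuted.*

*Proof.* The transition between the $M_a$ and the $P_c$ is unitriangular over $\mathbb Z[[q]]$. So $\theta P_b$ is a $q$-adically convergent combination of the $P_c$. Propositions 2.1 and 2.3 determine the coefficients:

$$\langle\mu\rangle\,\theta P_b=\sum_{c\in P_+}\frac{q^{(b-c)^2/2}}{(q)_c}\,P_c .\tag{2.8}$$

Each $P_c$ is supported in $c+Q$. Comparing classes modulo $Q$, we see that replacing $\theta$ by $\theta_\varpi$ restricts the sum to $\xi(c-b)\in\varpi$. Applying this $p$ times, starting from $P_0=1$, gives (2.7).

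The left-hand side of (2.7) is symmetric in the $\varpi_r$, and its expansion is unique by (2.4). This proves the last claim. ∎

In [CF] the polynomials are labeled by antidominant weights. The substitution $b_r\mapsto w_0b_r$ turns (2.7) into their formula. Indeed, $w_0$ is an isometry that acts trivially on $P/Q$, and $-w_0$ permutes the simple roots, preserving their lengths.

**Rogers–Ramanujan sums.** Pairing (2.7) with $P_c/\langle\mu\rangle$ sets $b_p=c$ and removes the factor $P_{b_p}/(q)_{b_p}$. This yields the sums of [CF, Corollary 1.3].

## 3. Small ranks, intertwiners

Nothing in this section is used in the proof above.

### 3.1. The cases $A_1$ and $B_2$

If $\omega_i$ is minuscule, the list (1.4) is empty and $L_if=J(X_{-\omega_i}t_{\omega_i}f)$. So in type $A_n$ the proof needs no Demazure operators.

For $A_1$, with $X=X_\omega$,

$$Lf=\frac{f(q^{-1/2}X)-f(q^{1/2}X)}{X-X^{-1}},\qquad L^*g=q^{-1/2}\,\frac{X^2g(q^{-1/2}X)-X^{-2}g(q^{1/2}X)}{X-X^{-1}}.$$

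These are the classical lowering and raising operators for the continuous $q$-Hermite polynomials. Formula (1.7) for $b=0$ says that $L\theta=q^{-1/4}\theta$.

For $B_2$, let $\omega=\omega_1$ be the dominant short root, so that $q_1=q^2$. There is one wall, that of $\beta_1=[\omega,-1]$. The definitions give

$$L_1^*(1)=q^{-2}(\chi_\omega+q),\qquad L_1\chi_\omega=q^{-2}(1-q^2),\qquad L_1\theta=q^{-1}\theta .$$

Thus $P_\omega=\chi_\omega+q$ and $\langle P_\omega,P_\omega\rangle=(1-q^2)\langle\mu\rangle$.

### 3.2. Recovering the intertwiner formula

Besides the characterization by orthogonality, [CF, Section 1.3] gives a construction of the $q$-Hermite polynomials by intertwiners. We deduce from (2.8) that it produces the polynomials (2.1).

Let $\alpha_0,\dots,\alpha_n$ be the simple affine roots. For a reduced word $u=\pi s_{j_1}\cdots s_{j_l}$ in the extended affine Weyl group, with $\pi A_0=A_0$, put $T'_u=\pi D_{\alpha_{j_1}}\cdots D_{\alpha_{j_l}}$. We use two classical facts [De]: the $D_{\alpha_j}$ satisfy the braid relations, so that $T'_u$ depends only on $u$, and $T'_{w_0}=J$.

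Fix $b\in P_+$ and let $Y=T'_{t_{w_0b}}$. By (1.3), the automorphism $\tau_+$ of [CF] acts on operators as $H\mapsto\theta^{-1}H\theta$. So the polynomial constructed there is $q^{b^2/2}\theta^{-1}Y(\theta)$.

**Proposition 3.1.** $q^{b^2/2}\,Y(\theta)=\theta P_b$.

*Proof.* In $t_{w_0b}\,w_0=w_0\,t_b$, the lengths add on both sides. Hence $YJ=JT'_{t_b}$, and $Y$ preserves $W$-invariants.

Consider the form $\langle fg\mu\rangle$. It is preserved by $\pi$. Each $D_{\alpha_j}$ is symmetric for it, because $\mu D_{\alpha_j}f=(s_jf-X_{\alpha_j}f)\mu'$ with $\mu'$ fixed by $s_j$. By Lemma 1.2(i), both $Y$ and its transpose therefore preserve every $\mathcal V_a$. Using (1.1), we get $\langle YP_c,\chi_a\rangle=0$ for $a<c$. So $YP_c$ is a multiple of $P_c$.

To find the multiple, use $D_\beta=D_{-\beta}s_\beta$ to move $\pi$ and all the reflections to the right. This gives $Y=D_{\gamma_1}\cdots D_{\gamma_l}\,t_{w_0b}$, where the $\gamma_r$ are the affine roots that are negative on $A_0$ and positive on $A_0+w_0b$. Their linear parts are negative roots. By Lemma 1.2(i), the $D_{\gamma_r}$ preserve the coefficient at the vertex $w_0c$. Hence $YP_c=q^{-(b,c)}P_c$.

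Now apply $Y$ termwise to $\langle\mu\rangle\theta=\sum_c q^{c^2/2}P_c/(q)_c$. This is allowed because $Y$ lowers $q$-orders in $\mathcal V_c$ by at most $O(|c|)$. The result is $q^{-b^2/2}$ times the right-hand side of (2.8). ∎
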